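\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{2cm}
\centerline{\Large\bf The $\tau$ decay currents and two-dimensional scattergrams:}
\vskip 2mm
\centerline{\Large\bf uniqueness, fits and systematic errors}
\vskip 2cm

\begin{abstract}
The information which invariant-mass distributions carry about the hadronic
current of $\tau$ decays to three mesons is studied. At fixed hadronic mass the
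Dalitz plot measures one incoherent sum of axial, vector and pseudoscalar
intensities. It is proved that this one function determines all form factors, up
to a constant phase and a complex conjugation for each spin-parity. The competing
currents may have arbitrary piecewise analytic line shapes and arbitrary finite
spins in all three two-body channels. The true current must satisfy explicit
non-degeneracy conditions, which are verified for resonances with dispersive
self-energies. Under these conditions the vector and axial rates of the $KK\pi$
and $K\pi\pi$ modes are separated without angular observables and without a
resonance model.

Consequences for fits and for spin weights are given next. All flat directions of
the likelihood are classified. Each remaining ambiguity, other than the overall
phase, is shown to change the polarimetric vector, and angular moments which
remove it are listed.
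\end{abstract}

\vfill
\end{titlepage}

\section{Introduction}

The {\tt TAUOLA} generator \cite{tauola} and the {\tt TauSpinner} weights
\cite{tauspinner} take hadronic currents as input. The currents come from fits of
models to data, and their model dependence passes to the $\tau$ polarimetric
vector \cite{CV}. Reviewing such fits, Was \cite{Was} argued that two-dimensional
scattergrams are the least one should use, and that a current obtained from them
still depends on the model. He left open whether the $KK\pi$ and $K\pi\pi$ modes
can be fitted without the angular observables of K\"uhn and Mirkes \cite{KM}.

The question has practical weight. From mass spectra, CLEO found a vector fraction
of $(55.7\pm8.4\pm4.9)\%$ in $\tau\to KK\pi\nu$, and noted that the separation
depends on the modelling of the form factors \cite{CLEOKK}. An estimate from
$e^+e^-$ data gave an axial fraction of $0.94^{+0.06}_{-0.08}$ \cite{ALEPH}, while
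a resonance chiral calculation gave vector dominance \cite{Dumm}. The established
model-independent route is to measure angular structure functions over the Dalitz
plot \cite{KM,Kuhn95}. The Belle partial-wave analysis of the $3\pi$ mode also
uses the angles \cite{Belle}.

Reading phases from the interference of crossing resonance bands is a familiar
idea. It underlies fits with free line shapes \cite{E791,Krinner}. The zero modes
found in \cite{Krinner} are different decompositions of the same amplitude. Our
problem is whether different amplitudes can give the same intensity, when up to
four of them are added incoherently. We know of no earlier uniqueness theorem for
this problem.

Three points are addressed: (i) what a scattergram determines; (ii) when a fit has
a non-singular error matrix; (iii) what must be added to obtain the polarimetric
vector. Section 2 contains the uniqueness theorem and its proof. In Section 3 its
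conditions are verified for resonance currents, and the flat directions of fits
are found. Section 4 treats the polarimetric vector. Section 5 collects the
results and their limitations. All results are analytic.

\section{Hadronic currents from scattergrams}

We fix the hadronic mass $Q<m_\tau$ and use the rest frame of the three
pseudoscalar mesons. Their momenta are $\bp_c$ and their energies are $E_1=x$,
$E_2=y$, $E_3=Q-x-y$. \emph{Channel $c$} is the pair which does not contain meson
$c$. Its squared mass is $s_c=Q^2+m_c^2-2QE_c$. With $\bN=\bp_1\times\bp_2$, the
general current is
\begin{equation}
J^0=F_P,\qquad \bJ=F_1\bp_1+F_2\bp_2+F_V\bN .
\end{equation}
It has three \emph{sectors}: pseudoscalar ($P$), axial ($A$, formed by $F_1,F_2$)
and vector ($V$). The sectors $P$ and $V$ may be omitted, from all currents under
comparison at once. The remaining $d=2,3$ or $4$ form factors make a vector
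$\Phi\in\mathbb C^d$, which we also view as a vector in $\mathbb R^{2d}$.

The products $g_{ij}=\bp_i\cdot\bp_j$ and $\Delta=\bN^2$ are polynomials:
\begin{equation}
\begin{gathered}
g_{11}=x^2-m_1^2,\qquad g_{22}=y^2-m_2^2,\qquad g_{12}=xy-Q(x+y)+\text{const},\\
\Delta=g_{11}g_{22}-g_{12}^2=2Qxy(x+y)+\text{terms of degree at most two}.
\end{gathered}
\label{gram}
\end{equation}
Put $r=Q^2/m_\tau^2$ and $\kappa=3/(1+2r)$. Up to a known function of $Q$, the
density of the scattergram is \cite{KM}
\begin{equation}
I=(\Phi,\Phi),\qquad
(u,v)=\re\Big[\kappa\,u_P^*v_P+\sum_{i,j=1}^2g_{ij}\,u_i^*v_j+\Delta\,u_V^*v_V\Big].
\label{form}
\end{equation}
We write $|u|^2=(u,u)$. An \emph{isobar current} is a finite sum
\begin{equation}
\Phi=\Phi_0+\Phi_1+\Phi_2+\Phi_3,\qquad \Phi_c=\sum_a f_{ca}(E_c)\,T_{ca}(x,y).
\label{iso}
\end{equation}
The $T_{ca}$ are polynomials with values in $\mathbb C^d$. The line shapes
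$f_{ca}$ are arbitrary complex functions, analytic on the physical interval except
at finitely many points. The part $\Phi_0$ is a sum of the same kind with rational
line shapes, such as contact terms and constant-width poles.

A pair of definite spin contributes a polynomial in the other variable. The class
(\ref{iso}) therefore contains the usual resonance models, the step functions of
\cite{Krinner}, and the single-variable representations of dispersion theory
\cite{KT,SSF}. No bound on the spins or on the number of terms is fixed.

Some condition on the true current is needed. The purely axial current
$f(x)\,\bp_1\times\bN$ and the purely vector current $f(x)\sqrt{g_{11}}\,\bN$ have
the same scattergram. Our conditions require two channels which interfere in all
components.

Fix a point of the Dalitz region. Let $\cM_c$ be the field of germs, at that
point, of real meromorphic functions of $E_c$. Let $\cE_c\subset\cM_c$ consist of
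the germs which continue to meromorphic functions on the whole complex plane. Let
$\cB$ be the field of germs in $(x,y)$ generated by $\cE_1,\cE_2,\cE_3$. It
contains the real rational functions.

Channel $c$ is \emph{complete} if the functions $1,\re f_{ca},\im f_{ca}$ are
linearly independent over $\cE_c$ and the matrix with columns $T_{ca}$ has rank
$d$. An irreducible real polynomial is \emph{singular} for channel $c$ if it
depends on $E_c$ alone, or if it divides all $2d\times2d$ minors of the real
matrix with columns $T_{ca},\,iT_{ca}$. A current is \emph{regular} if it has a
representation (\ref{iso}) for which, apart from finitely many values of each
$E_c$:
\begin{itemize}
\item[(R1)] channels 1 and 2 are complete;
\item[(R2)] no polynomial is singular for both of them;
\item[(R3)] either channel 3 is complete, or the $2d$ real components of $\Phi_1$
satisfy no equation of degree two with coefficients in $\cB$.
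\end{itemize}
The second option in (R3) serves the three-prong modes, where the like-sign pair
has no resonances. A point is \emph{ordinary} if it avoids the exceptional values
of all currents considered. Identities are understood at ordinary points.

\begin{theorem}\label{main}
Let $\Phi$ be regular and let $\Phi'$ be any isobar current. They have the same
scattergram if and only if $\Phi'=O\Phi$ with $O=(O_P,O_A,O_V)$, where each
$O_\sigma$ is one of the maps
\[
F\mapsto e^{i\theta_\sigma}F,\qquad F\mapsto e^{i\theta_\sigma}F^*,
\]
with $\theta_\sigma$ constant over the Dalitz region. The map $O_A$ acts in the
same way on $F_1$ and $F_2$.
\end{theorem}

In particular, the three intensities in (\ref{form}) are determined separately at
every point, and hence so are the three spectral functions.

The three energies are linearly dependent, so interference terms of different
pairs of channels could cancel. The next lemma controls this. Its continuation
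argument is a variant of the classical one for addition theorems \cite{Koebe}.

\begin{lemma}\label{web}
For each $c$, take a family in $\cM_c$ which is linearly independent over $\cE_c$.
The products of three functions, one from each family, are linearly independent
over $\cB$.
\end{lemma}

\begin{proof}
It suffices to show that germs $\varphi_i\in\cM_1$ which are independent over
$\cE_1$ remain independent over the field $\mathcal K$ generated by
$\cE_1,\cM_2,\cM_3$. The lemma follows by applying this to each channel in turn.

Let $u,v$ be the displacements of $E_2,E_3$ from the base point. Then $\cM_1$
consists of functions of $t=u+v$. Suppose that $\sum_iw_i\varphi_i=0$ is a
shortest relation over $\mathcal K$, with $w_1=1$. The derivation
$\partial_u-\partial_v$ preserves $\mathcal K$ and annihilates $\cM_1$. By
minimality it annihilates each $w_i$, so $w_i$ is a function of $t$. We obtain a
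contradiction by showing that every $w(t)\in\mathcal K$ belongs to $\cE_1$.

Let $|t|<R$ be the largest disc to which $w$ continues meromorphically, and
suppose $R<\infty$. Write $w=h_1/h_2$ with $h_1,h_2$ holomorphic in that disc.
Since $w\in\mathcal K$,
\begin{equation}
h_1(u+v)\,Z(u,v)=h_2(u+v)\,Y(u,v),\qquad Z\not\equiv0 .
\label{add}
\end{equation}
Here $Y$ and $Z$ are finite sums of terms $e(u+v)\alpha(u)\beta(v)$, with $e$
entire and $\alpha,\beta$ holomorphic near zero. Choose $0<\eta<R$ such that all
the $\beta$ are holomorphic for $|v|<\eta$.

Let $\mathcal R$ be the field of meromorphic functions in $|u|<R$. The coefficient
of $v^n$ in (\ref{add}) is an $\mathcal R$-linear relation among the $\alpha$. The
coefficients $Z_n(u)$ of $Z$ are $\mathcal R$-linear combinations of the $\alpha$.
Choose an $\mathcal R$-linear functional $\Lambda$ on their span such that
$\Lambda(Z_n)\ne0$ for some $n$, and scale it so that every $\Lambda(\alpha)$ is
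holomorphic in the disc. Replacing each $\alpha$ by $\Lambda(\alpha)$ preserves
(\ref{add}) and keeps $Z\not\equiv0$. Now $Y$ and $Z$ are holomorphic for $|u|<R$,
$|v|<\eta$.

For all such $v$ outside a discrete set, the quotient $Y(t-v,v)/Z(t-v,v)$
continues $w$ to the disc $|t-v|<R$. These discs all contain the origin, so the
continuations agree. They cover $|t|<R+\eta$, contrary to the choice of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every such $O$ preserves (\ref{form}). For the converse we work first at one
ordinary point.

\emph{Step 1: interference terms.}
Choose a basis $\{1,\varphi_{c\alpha}\}$ of $\cM_c$ over $\cE_c$. If channel $c$
is complete, let the basis contain all $\re f_{ca}$ and $\im f_{ca}$. Expand the
line shapes of both currents, and move the components along $1$ into $\Phi_0$ and
$\Phi'_0$. Then
\[
\Phi_c=\sum_\alpha\varphi_{c\alpha}\,a_{c\alpha},\qquad
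\Phi'_c=\sum_\alpha\varphi_{c\alpha}\,a'_{c\alpha},\qquad
\Phi_0,\Phi_0'\in\cB^{2d}.
\]
The sums are finite. The entries of $a_{c\alpha}$ and $a'_{c\alpha}$ are
polynomials in $x,y$ with coefficients in $\cE_c$. In a complete channel the
non-zero $a_{c\alpha}$ are the vectors $T_{ca},iT_{ca}$, and they span $\cB^{2d}$.

The expression $|\Phi_c|^2+2(\Phi_0,\Phi_c)$ is a $\cB$-linear combination of the
basis elements of $\cM_c$ alone. By Lemma \ref{web}, equality of the scattergrams
therefore gives
\begin{gather}
(a'_{c\alpha},a'_{c'\beta})=(a_{c\alpha},a_{c'\beta})\qquad(c\ne c'),
\label{cross}\\
|\Phi_1'|^2+2(\Phi_0',\Phi_1')-|\Phi_1|^2-2(\Phi_0,\Phi_1)\in\cB .
\label{diag}
\end{gather}

\emph{Step 2: the currents differ by an isometry.}
We compare off-diagonal blocks of a Gram matrix, as is done in factor analysis
\cite{AR}. By (R1), the matrix (\ref{cross}) with $c=1$, $c'=2$ has rank $2d$.
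Hence the $a'_{2\beta}$ span $\cB^{2d}$. If a combination of the $a_{1\alpha}$
vanishes, the same combination of the $a'_{1\alpha}$ is orthogonal to all
$a'_{2\beta}$, so it vanishes too. The same holds with the channels exchanged.
There are thus matrices $U_1,U_2$ over $\cB$ such that
\[
a'_{1\alpha}=U_1a_{1\alpha},\qquad a'_{2\beta}=U_2a_{2\beta},\qquad
(U_1u,U_2v)=(u,v)\quad\text{for all }u,v .
\]
The remaining equations (\ref{cross}) give
$a'_{3\gamma}=U_1a_{3\gamma}=U_2a_{3\gamma}$.

If channel 3 is complete, it follows that $U_1=U_2$. Otherwise we use
(\ref{diag}). It is an equation for $\Phi_1$ with quadratic part
$|U_1u|^2-|u|^2$, and this part must vanish by (R3). Then $U_1$ is an isometry,
which again forces $U_2=U_1$. Denote the common isometry by $U$.

Equation (\ref{diag}) now says that $(\Phi_1,U^{-1}\Phi_0'-\Phi_0)\in\cB$. By
Lemma \ref{web}, the vector $U^{-1}\Phi_0'-\Phi_0$ is orthogonal to every
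$a_{1\alpha}$, so it is zero. Therefore $\Phi'=U\Phi$.

\emph{Step 3: $U$ is a polynomial.}
Let $\mu_c$ be any non-zero maximal minor of the real matrix $(a_{c\alpha})$, for
$c=1,2$. By Cramer's rule, $\mu_1U$ has entries in $\cE_1[y]$ and $\mu_2U$ has
entries in $\cE_2[x]$. So $\mu_1\mu_2U$ is annihilated by a power of $\partial_x$
and by a power of $\partial_y$. It is a polynomial, and $U$ is rational.

The rational matrix $\mu_1U$ is polynomial in $y$, so its denominators depend on
$x$ only. An irreducible factor of a reduced denominator in $U$ thus either
depends on $x$ alone or divides every $\mu_1$. It is singular for channel 1, and
in the same way for channel 2. By (R2) there is no such factor.

\emph{Step 4: $U$ is constant.}
The polynomial identity $|Uu|^2=|u|^2$ holds also outside the Dalitz region.
Consider a ray $(x,y)=t(x_0,y_0)$ with $x_0,y_0>0$ and $t\to\infty$. By
(\ref{gram}), $g_{11}$ and $g_{22}$ grow as $t^2$, and $\Delta$ is positive and
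grows as $t^3$. We have
\[
\sum_{i,j}g_{ij}v_i^*v_j=\frac{|g_{11}v_1+g_{12}v_2|^2+\Delta|v_2|^2}{g_{11}},
\]
and the same identity with $1$ and $2$ exchanged. For large $t$ it follows that
\begin{equation}
(v,v)\ge C\big(|v_P|^2+t|v_1|^2+t|v_2|^2+t^3|v_V|^2\big),
\label{growth}
\end{equation}
where $C>0$ depends on the ray. A polynomial of degree $k$ grows as $t^k$ along
almost all of these rays.

Let $u$ be a constant vector in sector $P$. Then $|Uu|^2$ is bounded, and
(\ref{growth}) shows that $Uu$ is a constant vector in $P$. So $U$ preserves $P$
and its orthogonal complement. Next let $u$ be a constant vector in $A$. Then
$|Uu|^2=O(t^2)$, and (\ref{growth}) shows that $Uu$ is a constant vector in $A$.
So $U$ also preserves $V$. There it is a polynomial orthogonal $2\times2$ matrix,
which is bounded and hence constant.

The polynomials $g_{11},g_{22},g_{12}$ are linearly independent. The constant map
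induced on $A$ must therefore preserve $|u_1|^2$, $|u_2|^2$ and $\re u_1^*u_2$
separately. It applies one and the same orthogonal map to $u_1$ and $u_2$. Thus
$U=O$.

\emph{Step 5: $O$ is the same everywhere.}
The relations $a'_{1\alpha}=Oa_{1\alpha}$ determine $O$, and they involve only the
germs of the line shapes of channel 1. So two ordinary points with equal $x$ give
the same $O$. Channel 2 shows the same for equal $y$. The Dalitz region is open
and connected, and the exceptional set lies in finitely many lines. Any two
ordinary points are therefore joined by a chain of such steps.
\end{proof}

\section{Resonance currents and fits; their systematic uncertainties}

We first check the conditions on the spin structures. In channel 1 put
\[
\xi_1=s_1(E_2-E_3)-(m_2^2-m_3^2)(Q-x),\qquad
\mathbf q=s_1(2\bp_2+\bp_1)+(m_2^2-m_3^2)\,\bp_1 ,
\]
and define $\xi_2$ by exchanging mesons 1 and 2. A spin-0 pair contributes the
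axial structure $\bp_1$. A spin-1 pair has the structures $\mathbf q$,
$\xi_1\bp_1$, $\bN$ and $F_P=\xi_1$, with determinant $\pm2s_1\xi_1^2$. For spin
$j=1,2$ the components $(F_2,F_V)$ are $(\alpha s_1,\beta)\,\xi_1^{j-1}$, where
$\alpha,\beta$ are couplings.

Each of the following contents of channel $c$ thus gives a non-zero $d\times d$
minor of the form (polynomial in $E_c$)$\,\times\,\xi_c^k$:
\begin{itemize}
\item for any $d$, a set of $d$ spin-1 resonances with independent coupling
vectors;
\item for sector $A$ alone, a spin-0 resonance and a spin-1 resonance with
$\alpha\ne0$;
\item for sectors $A$ and $V$, a spin-0 resonance and two resonances of spin 1 or
2 whose couplings $(\alpha,\beta)$ are not proportional.
\end{itemize}
The top-degree parts of $\xi_1$ and $\xi_2$ are proportional to $x(x+2y)$ and
$y(2x+y)$. With such minors, the top-degree part of a polynomial singular for
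channel 1 is built from $x$ and $x+2y$. For channel 2 it is built from $y$ and
$2x+y$. Hence (R2) and the rank condition in (R1) hold, whatever other resonances
are present.

We turn to the line shapes. Consider distinct two-body thresholds with non-zero
masses $\mu_j,\mu_j'$, and put
\[
\lambda_j=\big(s-(\mu_j+\mu_j')^2\big)\big(s-(\mu_j-\mu_j')^2\big),\qquad
\rho_j=\frac{\sqrt{\lambda_j}}{s},
\]
\[
L_j=\rho_j\Big(i-\frac1\pi\operatorname{arcosh}
\frac{s-\mu_j^2-\mu_j'^2}{2\mu_j\mu_j'}\Big).
\]
Up to a rational term, $L_j$ is the two-body loop function. It is continued to
real values below threshold. In a given channel we take
\begin{equation}
f_a=1/X_a,\qquad X_a=P_a(s)-\sum_j\gamma_{aj}(s)L_j(s),
\label{shape}
\end{equation}
with real rational $P_a,\gamma_{aj}$. Each resonance is assumed to couple to the
loop of the observed pair, which is open throughout. The Gounaris--Sakurai shape
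\cite{GS} is an example with one loop.

\begin{proposition}\label{examples}
Let the line shapes of a channel have the form (\ref{shape}).
\begin{itemize}
\item[(a)] If no ratio of two different $X_a$ is rational, the independence
condition in (R1) holds for this channel.
\end{itemize}
Suppose that this is channel 1, that (a) applies, and that $(T_{1a})$ has rank
$d$. The second option in (R3) then holds in each of the following cases.
\begin{itemize}
\item[(b)] The rows of $(\gamma_{aj})$ are independent over the rational
functions.
\item[(c)] Only sector $A$ is admitted, there is one loop, the channel contains
two spin-1 resonances and a spin-0 resonance, and the couplings lie outside a set
of measure zero.
\end{itemize}
\end{proposition}

\begin{proof}
We complexify all fields, write $\cE$ for $\cE_c$, and put
$k=\cE(\rho_1,\rho_2,\dots)$. The $\lambda_j$ and their ratios are not squares in
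$\cE$. So $k$ is a direct sum of spaces $\cE\sqrt{D}$, each stable under
differentiation, and $1$ and the $\sqrt{\lambda_j}$ lie in different summands.

We use the Kolchin--Ostrowski theorem \cite{Kolchin}. It concerns elements of an
extension of a differential field $k$ of characteristic zero, with the same
constants, whose derivatives lie in $k$. If they are algebraically dependent over
$k$, a non-trivial linear combination of them with constant coefficients lies in
$k$.

Here $(L_j/\rho_j)'=-1/(\pi\sqrt{\lambda_j})$. If $\sum_jc_jL_j/\rho_j\in k$, we
differentiate and project on one summand. This gives
$c_j/\sqrt{\lambda_j}=(e\sqrt{\lambda_j})'$ with $e\in\cE$. Integration around a
large circle gives $c_j=0$. The $L_j$ are therefore algebraically independent
over $k$.

The conjugate of $X_a$ is $X_a+2i\Gamma_a$, where
$\Gamma_a=\sum_{j\ \rm open}\gamma_{aj}\rho_j$. By the decomposition of $k$, we
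have $\Gamma_a\notin\cE$.

(a) The $X_a$ and $X_a+2i\Gamma_a$ are pairwise non-proportional polynomials of
degree one in the $L_j$. Their reciprocals and $1$ are independent over $k$.

(b) The $X_a$ are now algebraically independent over $k$. By partial fractions,
the monomials of degree at most two in the $f_a,f_a^*$ are independent over $k$,
once the products $f_af_a^*$ are left out. For those,
$f_af_a^*=(f_a-f_a^*)/(2i\Gamma_a)$. Since $\Gamma_a\notin\cE$, all the monomials
are independent over $\cE$, and by Lemma \ref{web} over $\cB$. As $(T_{1a})$ has
rank $d$, this gives (R3).

(c) Write $\Phi_1=\sum_aR_a/(b_a-L)$, with $R_a=T_{1a}/\gamma_a$ and distinct real
rational functions $b_a=P_a/\gamma_a$. The quadratic part of an equation for
$\Phi_1$ has the form $\re S(\Phi_1,\Phi_1)+H(\Phi_1,\Phi_1)$. Here $S$ is complex
symmetric, and $H$ is Hermitian and antilinear in its first argument. By Lemma
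\ref{web}, the monomials $L^n$ and $\rho L^n$ are independent over $\cB$. So the
equation is an identity in the variable $L$, with $L^*=L-2i\rho$. The double pole
at $L=b_a$, and the part of the residue there which is odd in $\rho$, give
\begin{equation}
S(R_a,R_a)=0,\qquad \sum_{a'}\epsilon_{aa'}H(R_{a'},R_a)=0,\qquad
\epsilon_{aa'}=\frac{4\rho^2}{(b_a-b_{a'})^2+4\rho^2}.
\label{poles}
\end{equation}
This is a real linear system for $S$ and $H$. Its coefficients are rational in
$x,y$ and polynomial in the real and imaginary parts of the couplings. It suffices
to find one point and one set of couplings for which its only solution is zero.

Take a generic physical point. The couplings of the two spin-1 resonances give
$R_1$ and $R_2$ any values there. Choose them independent, with $R_1+R_2=R_3$,
where $R_3$ belongs to the spin-0 resonance. Set all other couplings to zero. The
first equations in (\ref{poles}) give $S=0$. In the basis $R_1,R_2$ the others
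read
\begin{align*}
(1+\epsilon_{13})H_{11}+(\epsilon_{12}+\epsilon_{13})H_{21}&=0,\\
(1+\epsilon_{23})H_{22}+(\epsilon_{12}+\epsilon_{23})H_{12}&=0,\\
(1+\epsilon_{13})(H_{11}+H_{12})+(1+\epsilon_{23})(H_{21}+H_{22})&=0 .
\end{align*}
The first shows that $H_{21}=H_{12}$ is real. Subtracting the first two from the
third gives $2(1-\epsilon_{12})H_{12}=0$. Since $\epsilon_{12}<1$, we obtain
$H=0$.
\end{proof}

For $\pi^-\pi^-\pi^+$, case (c) covers the axial current with the resonances
$\rho,\rho',\sigma,f_0,f_2$ used by CLEO \cite{CLEO3pi}, when they are given
one-loop line shapes and generic couplings. For $K^-\pi^-\pi^+$ and $K^-K^+\pi^-$
with sectors $A$ and $V$, case (b) covers the following example. The $K\pi$
channel contains $K^*$, $K_0^*$ and $K_2^*$. All couple to $K\pi$, and the last
two also couple to $K\eta'$ and $K^*\pi$ respectively, with the $K^*$ taken as
stable in the loop. The other channel contains $f_0,\rho,f_2$ for $\pi\pi$, or
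$f_0,\rho,\phi$ for $KK$.

Uniqueness does not by itself guarantee a non-singular error matrix. The Fisher
information for a variation $\delta\Phi$ of the current is proportional to
$\int(\Phi,\delta\Phi)^2I^{-1}dx\,dy$. Call $\delta\Phi$ \emph{flat} if
$(\Phi,\delta\Phi)\equiv0$.

Let $\mathcal V_1^\ell$ denote the structures with pair spin at most $\ell$ in
channel 1. For these, $F_P,F_1$ have degree at most $\ell$ in $y$ at fixed $x$,
and $F_2,F_V$ have degree at most $\ell-1$. Define $\mathcal V_2^\ell$ by
exchanging $x$ with $y$ and $F_1$ with $F_2$.

\begin{theorem}\label{flat}
Let $\Phi$ be regular and let $\delta\Phi$ be any isobar current.
\begin{itemize}
\item[(a)] $\delta\Phi$ is flat if and only if $\delta\Phi=K\Phi$ for a real
polynomial matrix $K$ with $(Ku,u)=0$ for all $u$.
\item[(b)] Let $\ell\ge1$. For $c=1,2$, suppose that the $T_{ca}$ span
$\mathcal V_c^\ell$ over the rational functions of $E_c$, and that the structures
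in $\delta\Phi_c$ lie in $\mathcal V_c^\ell$. Then the flat variations are exactly
the infinitesimal constant phase rotations of the sectors.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Sufficiency is clear. For necessity, the expansion of Step 1 gives
\begin{gather*}
(\delta a_{c\alpha},a_{c'\beta})+(a_{c\alpha},\delta a_{c'\beta})=0
\qquad(c\ne c'),\\
(\Phi_1,\delta\Phi_1)+(\Phi_0,\delta\Phi_1)+(\delta\Phi_0,\Phi_1)\in\cB .
\end{gather*}
As in Step 2, $\delta a_{c\alpha}=K_ca_{c\alpha}$ for $c=1,2$, with
$(K_1u,v)+(u,K_2v)=0$, and
$\delta a_{3\gamma}=K_1a_{3\gamma}=K_2a_{3\gamma}$. A complete third channel gives
$K_1=K_2$. The other option in (R3) gives $(K_1u,u)=0$. In either case
$K_1=K_2=K$ is skew.

The last relation becomes $(\delta\Phi_0-K\Phi_0,\Phi_1)\in\cB$, which gives
$\delta\Phi_0=K\Phi_0$. Steps 3 and 5 apply unchanged and show that $K$ is a
single polynomial matrix.

(b) Now $K$ preserves $\mathcal V_1^\ell$ and $\mathcal V_2^\ell$. Divide it into
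real $2\times2$ blocks labelled by $P,1,2,V$. Apply it to the vectors of
$\mathcal V_1^\ell$ which have a single component, of the highest allowed degree.
This shows that $K_{2P}=K_{VP}=K_{21}=K_{V1}=0$ and that the diagonal blocks do
not depend on $y$. Channel 2 gives $K_{1P}=K_{12}=K_{V2}=0$ and independence of
$x$.

So $K$ preserves $P$, and by skewness it preserves the complement of $P$. It then
preserves $A$, and by skewness $V$. Hence it is constant and block diagonal.
Skewness makes each block a real multiple of $i$, and the term with $g_{12}$ gives
$K_{11}=K_{22}$.
\end{proof}

Consider a smooth model with finitely many parameters, in the situation of (b).
Its information matrix is non-singular once the sector phases are fixed and the
parameter directions which leave $\Phi$ unchanged to first order are removed. The
latter include the zero modes of \cite{Krinner}. The same holds for a sufficiently
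fine histogram. Indeed, under refinement of the bins the null spaces decrease to
that of the unbinned fit, and in finite dimension they reach it.

The restriction on the spins in (b) cannot be dropped. If all waves of one more
unit of spin are admitted, the fit contains $(1+i\varepsilon x)\Phi$, with
intensity $(1+\varepsilon^2x^2)I$. The solution is still unique, but the
sensitivity to $\varepsilon$ is only of second order. Moreover, multiplying $\Phi$
by Taylor polynomials of $e^{ix}$ reproduces $I$ to any accuracy. No stability
estimate for the current can therefore hold uniformly in the spin.

\section{Polarimetric vector for {\tt TAUOLA} and {\tt TauSpinner}}

Let $\bn$ be the neutrino direction in the hadronic rest frame, and let $\chi_\pm$
be the eigenspinors of $\boldsymbol\sigma\cdot\bn$. In this frame the $\tau$
energy and momentum satisfy $E-p=Q$ and $E+p=m_\tau^2/Q$. Up to a common factor,
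the decay amplitudes for the two $\tau^-$ helicities are then
\begin{equation}
\psi=\big(\sqrt r\,\chi_-^\dagger\mathcal J\chi_+,\ \chi_-^\dagger\mathcal J\chi_-\big),
\qquad \mathcal J=J^0+\boldsymbol\sigma\cdot\bJ .
\label{psi}
\end{equation}
The polarimetric vector $\mathbf h$, from which spin weights are built, is the
unit vector that represents the ray of $\psi$. The unpolarized distribution is
\[
\omega=|\psi|^2=|J^0-\bn\cdot\bJ|^2
+r\big[\bJ^*\!\cdot\bJ-|\bn\cdot\bJ|^2-\bn\cdot\im(\bJ^*\times\bJ)\big].
\]
Its average over $\bn$ is $I/\kappa$. Three further averages are
\begin{align*}
M_1&=\langle\omega\,(\bn\cdot\bN)(\bn\cdot\bp_1)\rangle
=\tfrac2{15}(1-r)\,\Delta\re(F_V^*\,\bp_1\cdot\bJ),\\
M_2&=\langle\omega\;\bn\cdot\bp_1\rangle
=-\tfrac23\re(F_P^*\,\bp_1\cdot\bJ)-\tfrac r3\,\bp_1\cdot\im(\bJ^*\times\bJ),\\
M_3&=\langle\omega\;\bn\cdot\bN\rangle
=-\tfrac23\Delta\big[\re(F_P^*F_V)+r\im(F_1^*F_2)\big].
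\end{align*}
They are combinations of the structure functions of \cite{KM}.

\begin{proposition}
Let $\Phi$ be regular and let $O$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] $O\Phi$ and $\Phi$ have the same $\mathbf h$ everywhere only if $O$ is
an overall phase.
\item[(b)] They have the same $M_1,M_2,M_3$ only if $O$ is an overall phase.
\item[(c)] Once the conjugations are chosen, each relative phase is fixed by two
weighted integrals over the Dalitz region: of $M_1$ for sector $V$, and of $M_2$
for sector $P$.
\end{itemize}
\end{proposition}

\begin{proof}
No non-zero real quadratic form with polynomial coefficients vanishes identically
on $\Phi$. Indeed, by Lemma \ref{web} its bilinear form would vanish on all pairs
$a_{1\alpha},a_{2\beta}$, and both families span $\cB^{2d}$.

(a) In particular, $\det\mathcal J=(J^0)^2-\bJ\cdot\bJ$ is non-zero almost
everywhere. By (\ref{psi}), equality of $\mathbf h$ for all $\bn$ means that
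$\chi^\dagger\mathcal J'$ is proportional to $\chi^\dagger\mathcal J$ for all
$\chi$. Hence $\mathcal J'$ is proportional to $\mathcal J$. The quadratic forms
$(Ou)_iu_j-(Ou)_ju_i$ thus vanish on $\Phi$, and so they vanish for all $u$.
Taking $(u_1,u_2)=(1,i)$ excludes a conjugation in $A$. Taking $u$ with components
in two sectors gives $O_P=O_V=O_A$.

(b) Each difference $M_i(O\Phi)-M_i(\Phi)$ is a quadratic form which vanishes on
$\Phi$, so it vanishes block by block. The form $M_1$ gives $O_V=O_A$. The
$P$--$A$ block of $M_2$ gives $O_P=O_A$. The $A$--$A$ block of $M_3$ excludes a
conjugation.

(c) If $\theta$ is the phase of $V$ relative to $A$, then
$M_1=G\cos\theta+G'\sin\theta$ with known functions $G,G'$. They are linearly
independent, by the first paragraph of the proof. Integrating against two dual
weights gives $\cos\theta$ and $\sin\theta$. The last term of $M_2$ is an $A$--$V$
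interference and is then known. The same argument gives the phase of $P$.
\end{proof}

The effect in (a) can be maximal. Suppose that at some point $J^0=0$ and the axial
and vector parts of $\bJ$ are real and of equal length. Take $\bn$ along $\bJ$.
Reversing the sign of $F_V$ makes $\bJ$ perpendicular to $\bn$, and by (\ref{psi})
it reverses $\mathbf h$. The scattergram does not change.

\section{Summary and future possibilities}

For regular currents, the question raised in \cite{Was} has an exact answer in
each slice of $Q^2$. For the axial $3\pi$ current, the scattergram determines the
current up to an overall phase and conjugation. It therefore leaves just two
candidates for the polarimetric vector. For $KK\pi$ and $K\pi\pi$, it determines
the axial and the vector currents separately, including their rates. Without a
pseudoscalar part, only one relative phase and the conjugations remain. These
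always affect the spin weights, and no invariant-mass distribution in the slice
can fix them. The moments of Section 4 do.

The results have limits. They assume the form (\ref{iso}) and an exact,
efficiency-corrected distribution. Every sector admitted in the fit must be
present in the true current. The fitted currents are unrestricted within
(\ref{iso}), but the true current must be regular. This requires at least $d$
independent line shapes in each of two channels. We make no uniqueness claim for a
true current with a single $\rho$ and a single $K^*$, or for one built only from
constant-width or running-width Breit--Wigner functions, as many {\tt TAUOLA}
parametrizations are.

A non-singular information matrix may also be badly conditioned. The number of
events needed for a given precision has to be found by numerical study. The
four- and five-pion currents remain open.

\end{document}
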